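\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bd}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{{\cal I}}
\newcommand{\LL}{{\cal L}}
\newcommand{\D}{{\cal D}}
\newcommand{\N}{{\cal N}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Ric}{{\sf R}}
\newcommand{\Tch}{T_{\rm ch}}
\begin{document}
\title{Summing the Ricci Tensor in the Casimir Free Energy\\ of an Arbitrary Background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the vacuum free energy of a non-minimally coupled scalar field in
arbitrary gravitational, electromagnetic and scalar backgrounds. In the exponent
of the heat kernel we sum, covariantly and to all orders, every invariant in
which each factor is tied to the others by at most two indices. This includes
all matrix products of the Ricci tensor, the field strength and the Hessian of
the potential, with any number of d'Alembertians on each factor. The sum is given
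by one matrix Riccati equation and one linear equation. It contains the
Parker--Toms sum of the curvature scalar and the recent flat space sums for
Yukawa and electromagnetic backgrounds as special cases. A larger system of
ordinary differential equations sums every invariant whose contraction graph has
at most one loop.
\end{abstract}

\section{Introduction}

Vacuum fluctuations act back on the geometry through the semiclassical Einstein
equations
\begin{equation}
G_{\mu\nu}\sim\langle T_{\mu\nu}\rangle\sim
-\frac{\delta S_{\rm effective}}{\delta g^{\mu\nu}} .
\end{equation}
Since the metric has to be varied, the Casimir free energy is needed on
backgrounds with no symmetry. For this purpose Bormann and Antonsen \cite{BA}
wrote the heat kernel on the diagonal as an exponential,
\begin{equation}\label{T}
G(y,y;\sigma)\sim(4\pi\sigma)^{-d/2}e^{T},\qquad
T=\sum_{n\ge1}\tau_n(y)\,\sigma^n ,
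\end{equation}
and obtained a free energy from terms up to $\sigma^3$. Our aim is to sum as much
of $T$ as possible to all orders.

On an arbitrary curved background, the known sum of all powers of a curvature is
the factor $e^{-\sigma(V-R/6)}$, where $V$ is the potential. It was conjectured
by Parker and Toms and proved by Jack and Parker \cite{PT}. In flat space,
Franchino-Vi\~nas et al.\ \cite{FV} proved that the Brown--Duff kernel \cite{BD}
sums all ``chains'' made of $V$, $\nabla V$ and $\nabla\nabla V$. They also
proved the corresponding statement for traces of powers of the field strength,
conjectured in \cite{NP}. The extension to curved space is left open in
\cite{FV,FVs}. Conformally flat metrics have been treated by a Weyl rescaling,
at the cost of manifest covariance \cite{FVc}. Other sums either stop at a fixed
power of the curvature \cite{BV} or require it to be covariantly constant
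\cite{Av}.

We call a connected invariant a \emph{chain} if each of its factors shares at
most two indices with the other factors. Examples are
\[
R,\quad \Box^nR,\quad R_{ab}R_{bc}R_{ca},\quad
F_{ab}(\Box R_{bc})V_{;ce}F_{ea},\quad V_{;a}R_{ab}R_{bc}R_{;c}\,.
\]
We shall show that on every background
\begin{equation}\label{main}
G(y,y;\sigma)\sim\frac{e^{\Tch}}{(4\pi\sigma)^{d/2}}
\Big(1+\frac{\sigma^2}{180}R_{abce}R_{abce}+\sum_{j\ge3}\Omega_j\sigma^j\Big),
\end{equation}
where $\Tch$ is given by equations (\ref{ric})--(\ref{Tch}), and \emph{no chain
occurs in any $\Omega_j$, either as a term or as a factor of a term}. Section 7
goes on to sum all trees and one-loop graphs.

Several ingredients are old. The idea of summing chains is from \cite{FV}.
Expansions of heat kernels in connected graphs appear in \cite{FOW,LX}. Gaussian
smearing of a potential is familiar from normal ordering and from \cite{FK}, and
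the Hamilton--Jacobi and transport equations of section 7 follow the pattern of
the WKB method. The obstacle in curved space is that the Ricci tensor does not
stand in the operator as a quadratic potential. It is produced at every order by
traces of the full Riemann tensor. The new step, in section 5, is an exact
transformation of the equation for the exponent after which no such trace is
ever taken.

\section{Determining the free energy from the heat kernel}

Let $M$ be a closed Riemannian manifold of dimension $d$, and let
\begin{equation}
H=-(\nabla+iA)^2+V
\end{equation}
with $A$ and $V$ smooth and real. A coupling $\xi R$ may be included in $V$. Our
conventions are $F_{ab}=\bd_aA_b-\bd_bA_a$, $\Box=\nabla_a\nabla_a$ and
$R_{ab}=R_{acbc}$, positive on a sphere. Repeated indices are summed. For
$H+m^2>0$ the free energy at inverse temperature $\beta$ is
\begin{equation}\label{free}
{\cal F}=-\frac{c}{\beta}\,\zeta'(0),\qquad
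\zeta(z)=\frac1{\Gamma(z)}\int_0^\infty d\sigma\,\sigma^{z-1}e^{-m^2\sigma}
\int_M\sqrt g\,d^dy\;G(y,y;\sigma).
\end{equation}
Here $G$ is the kernel of $e^{-\sigma H}$, and $c=\frac12$ for a real field
($A=0$) while $c=1$ for a complex one.

We use the following standard theorem \cite[sect.~2.5]{BGV}. In normal
coordinates $x$ centred at $y$, and in the radial gauge, the heat equation has a
unique formal solution
\begin{equation}\label{MP}
(4\pi s)^{-d/2}e^{-x^2/4s}(\det g)^{-1/4}\big(1+a_1(x)s+a_2(x)s^2+\dots\big).
\end{equation}
Its value at $x=0$ is the asymptotic expansion of $G(y,y;s)$ for $s\to0$,
uniformly in $y$. This defines the series $T$ in (\ref{T}). We work with formal
series, and take up convergence and the free energy in section 8.

\section{Determining the equation for the exponent}

Fix $y$ and an orthonormal frame there. The background is described by the Taylor
series
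\begin{align}
V(x)&=\sum_{n\ge0}\tfrac1{n!}V_{;c_1\dots c_n}\,x^{c_1}\cdots x^{c_n},\nonumber\\
L_a(x)&=\sum_{n\ge0}\tfrac1{n!}F_{ca;c_1\dots c_n}\,x^cx^{c_1}\cdots x^{c_n},\label{jets}\\
K_{ab}(x)&=\sum_{n\ge0}\tfrac1{n!}R_{acbe;c_1\dots c_n}\,x^cx^ex^{c_1}\cdots x^{c_n}.\nonumber
\end{align}
The coefficient tensors, symmetrized over the indices contracted with $x$, will
be called \emph{jets}. The $n$th one in each series has order $n$ and
\emph{weight} $n+2$.

Let $E(x)$ be the vielbein that is parallel along rays, so that $g=E^TE$. The
columns of $uE(ux)$ are Jacobi fields along the geodesic $u\mapsto ux$. Writing
$E_j$ and $K_j$ for the parts of degree $j$ in $x$, the Jacobi equation becomes
(cf.\ \cite{MSV})
\begin{equation}\label{E}
j(j+1)E_j=-\sum_{i=2}^{j}K_iE_{j-i},\qquad E_0=1 .
\end{equation}
The radial gauge gives $(1+x\cdot\bd)A=E^TL$, that is
\begin{equation}\label{A}
A(x)=\int_0^1du\,E(ux)^TL(ux).
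\end{equation}
The coordinate and gauge conditions are
\begin{equation}\label{gauss}
x_a(g^{ab}-\delta^{ab})=0,\qquad x_aA_a=0 .
\end{equation}

Put $\vartheta=\frac14\ln\det g=\frac12\tr\ln E$. Conjugation with
$e^\vartheta$ removes the volume element from the operator:
\begin{align}
e^{\vartheta}He^{-\vartheta}&=-(\bd_a+iA_a)g^{ab}(\bd_b+iA_b)+U,\nonumber\\
U&=V+\bd_a(g^{ab}\bd_b\vartheta)+g^{ab}\bd_a\vartheta\,\bd_b\vartheta .\label{U}
\end{align}
Write the last bracket of (\ref{MP}) as $e^{\Phi(x,s)}$, so that $\Phi(x,0)=0$
and $T=\Phi(0,\sigma)$. Inserting this in the heat equation and using
(\ref{gauss}) gives
\begin{equation}\label{Phi}
\D\Phi=\bd_a(g^{ab}v_b)+g^{ab}v_av_b-U,\qquad
v=\bd\Phi+iA,\qquad \D=\bd_s+\frac1s\,x\cdot\bd .
\end{equation}
If $f_j$ is homogeneous of degree $j$, then $\D(s^{n+1}f_j)=(n+1+j)s^nf_j$. So
(\ref{Phi}) determines $\Phi$ recursively in powers of $s$.

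The term $s^{-1}x\cdot\bd\Phi$ is dropped in \cite{BA} because it vanishes on the
diagonal. It has to be kept, since the recursion differentiates with respect to
$x$. Without it the flat space terms $-\frac16\sigma^2\Box V$ and
$\frac1{12}\sigma^3(\nabla V)^2$ would come out with $\frac12$ and $\frac13$ in
place of $\frac16$ and $\frac1{12}$.

\section{Sorting the terms by their graphs}

\subsection{Chains, branches and loops}

A \emph{monomial} is a product of one or more jets in which every index is
contracted with another index, contracted with $x$, or left free. Its weight is
the sum of the weights of its jets. Its graph is defined as follows.
\begin{itemize}
\item Each jet is a vertex.
\item A contraction between two \emph{different} jets is an edge.
\item An index that is free or contracted with $x$ is a leg.
\item A contraction within one jet (a self-contraction) is not drawn.
\end{itemize}
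The \emph{valence} of a jet is the number of edges and legs attached to it. A
monomial is \emph{branched} if some valence is at least 3. A chain is thus a
connected, unbranched monomial without legs. For a connected monomial with $n$
jets, $\ell$ independent loops and $j$ legs,
\begin{equation}\label{count}
\text{sum of valences}=2n+(2\ell+j-2).
\end{equation}
Such a monomial is therefore branched whenever $2\ell+j\ge3$.

Let $\I$ be the span of the connected branched monomials, and $\LL_\ell$ the span
of the connected monomials with at least $\ell$ loops. By (\ref{count}),
$\LL_2\subset\I$. A series belongs to one of these spaces if its part of each
weight can be written as such a combination, with coefficients independent of the
background and of $d$. For a given weight and number of free indices the spaces
are finite-dimensional. Two rules follow from the definitions.

\medskip\noindent
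{\bf (R1)} Each of the spaces is preserved by $\bd_a$, by rescaling $x$, and by
contracting a free index with $x$, since these do not change the graph. It is
also preserved by multiplication with a numerical function of a parameter, and by
differentiation or integration with respect to that parameter.

\medskip\noindent
{\bf (R2)} Suppose that $r$ connected monomials are joined into a connected one
by $e$ contractions, each between free indices of two \emph{different} monomials.
Then no valence changes, so the result lies in $\I$ if one factor does. Its
number of loops is $\sum_i\ell_i+e-r+1$.

\medskip\noindent
Contracting two free indices of the \emph{same} monomial keeps it connected, but
may lower a valence. For example, $\bd^2$ turns the branched $R_{acbe}x^cx^e$ into
$2R_{ab}$.

By (\ref{E}), (\ref{A}) and (\ref{U}), the series $g^{ab}-\delta^{ab}$, $A$ and $U$
lie in $\LL_0$. Every product in (\ref{Phi}) is joined by an index, so induction
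gives $\Phi\in\LL_0$. A term of $\Phi$ of degree $n$ in $s$ and $j$ in $x$ has
weight $2n+j$. Hence $\Phi$ is a polynomial in $(x,s)$ at each weight, and
$\tau_n\sigma^n$ is the part of $T$ of weight $2n$.

\subsection{Independence of conventions}

The spaces $\I$ and $\LL_\ell$ stay the same if unsymmetrized covariant
derivatives of $V$, $F_{ab}$ and $R_{abce}$ are used as vertices. Indeed, a jet
is a linear combination of index permutations of such a derivative. Conversely,
such a derivative computed from (\ref{E}) and (\ref{A}) is a sum of connected
monomials in the jets, because each Christoffel symbol and each metric factor is
attached by a contraction. Replacing a vertex by a connected graph does not lower
the number of loops. If the vertex had valence at least 3, the inserted graph is
branched by (\ref{count}).

Furthermore, no identity valid in all dimensions relates invariants with
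different graphs. To see this, take arbitrary tensors in (\ref{jets}) subject
only to $K=K^T$, $Kx=0$ and $x\cdot L=0$. Equations (\ref{E}) and (\ref{A}) then
produce, to any finite order, a metric and a gauge field obeying (\ref{gauss}).
Their jets are the given tensors, since the relation between jets and Taylor
coefficients is triangular and invertible. So the jets are constrained only by
index symmetries of each single jet. For large $d$, distinct complete
contractions of unconstrained tensors are linearly independent \cite{Weyl}. Every
identity therefore follows from those symmetries and from permutations of equal
factors, neither of which changes the graph.

It follows that the chain part of $T$ is uniquely defined, whatever ordering of
derivatives one prefers. The same holds for $T$ modulo $\LL_2$.

\section{Removing the self-contractions}

We cannot yet discard branched terms in (\ref{Phi}), because the divergence on
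its right-hand side turns some of them into chains. We now eliminate that
divergence. For a series $f(x)$ define, weight by weight,
\begin{equation}
f_\rho=e^{\frac12\rho\,\bd^2}f,\qquad \langle f\rangle_\rho=f_\rho(0).
\end{equation}
Thus $f_\rho$ is the Gaussian mean of $f$ about $x$ with covariance
$\rho\,\delta_{ab}$. It is the sum over all ways of pairing some of the factors
$x$, each pair being replaced by $\rho\,\delta_{ab}$. In particular
\begin{align}
(x_af)_\rho&=(x_a+\rho\,\bd_a)f_\rho,\label{xrule}\\
(f\tilde f)_\rho&=f_\rho*\tilde f_\rho:=\sum_{n\ge0}\frac{\rho^n}{n!}\,
\bd_{c_1}\!\cdots\bd_{c_n}f_\rho\;\bd_{c_1}\!\cdots\bd_{c_n}\tilde f_\rho .\label{star}
\end{align}
The product $*$ is commutative and associative, and it only contracts indices of
different factors. From (\ref{xrule}) we get
\begin{equation}\label{div}
x_af^a=0\quad\Longrightarrow\quad \bd_af^a_\rho=-\frac1\rho\,x_af^a_\rho .
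\end{equation}
This replaces a divergence by an operation covered by (R1).

Now fix $\sigma>0$ and let $\rho$ be the variance of the Brownian bridge,
\begin{equation}\label{rho}
\rho(s)=\frac{2s(\sigma-s)}{\sigma},\qquad 0\le s\le\sigma .
\end{equation}
Write $\hat f=f_{\rho(s)}$, and use a dot for $d/ds$. Since $\rho$ vanishes at
both ends, $\hat\Phi(x,0)=0$ and $\hat\Phi(0,\sigma)=T$. By (\ref{xrule}),
\begin{equation}
\big(\D\Phi-\bd^2\Phi\big)_{\rho(s)}
=\D\hat\Phi+\Big(\frac\rho s-\frac{\dot\rho}2-1\Big)\bd^2\hat\Phi=\D\hat\Phi ,
\end{equation}
because the bracket vanishes for the choice (\ref{rho}). The rest of the
divergence in (\ref{Phi}) is $\bd_af^a$ with
$f^a=(g^{ab}-\delta^{ab})v_b+iA_a$. By (\ref{gauss}) we have $x_af^a=0$, so
(\ref{div}) applies. With $h^{ab}=\widehat{g^{ab}}$ we obtain the exact equation
\begin{equation}\label{exact}
\D\hat\Phi=\N[\hat\Phi],
\end{equation}
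where, for $w=\bd Z+i\hat A$,
\begin{equation}\label{N}
\N[Z]=h^{ab}*w_a*w_b
-\frac{x_a}{\rho}\Big((h^{ab}-\delta^{ab})*w_b+i\hat A_a\Big)-\hat U .
\end{equation}
Only the operations of (R1) and (R2) occur in (\ref{N}).

Let ${\cal J}$ be either $\I$ or $\LL_2$. Let $Z\in\LL_0$ be polynomial in
$(x,s)$ at each weight, with $Z(x,0)=0$, and suppose that
$\D Z-\N[Z]\in{\cal J}$ for $0<s<\sigma$. Put $\Delta=\hat\Phi-Z$, and assume
inductively that $\Delta\in{\cal J}$ at all weights below $\nu$. In (\ref{N}) the
function $Z$ is always joined to another factor of positive weight. By (R1) and
(R2), $\N[\hat\Phi]-\N[Z]$ therefore lies in ${\cal J}$ at weight $\nu$, and so
does $\D\Delta$. Since
\begin{equation}\label{inv}
\Delta(x,s)=\int_0^s ds'\,(\D\Delta)(xs'/s,\,s'),
\end{equation}
$\Delta$ lies in ${\cal J}$ at weight $\nu$ too. This completes the induction.
Setting $x=0$ and $s=\sigma$, we have shown for all such $Z$ that
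\begin{equation}\label{comp}
\D Z-\N[Z]\in{\cal J}\quad\Longrightarrow\quad T-Z(0,\sigma)\in{\cal J}.
\end{equation}

\section{Determining the sum of all chains}

In this section $\equiv$ means equality modulo $\I$, and a prime means $d/d\rho$.

\subsection{Determining the mean fields}

Consider a product containing a factor $K_i(x)$ each of whose two matrix indices
is free or contracted with another factor. These indices already give it valence
2. In the Gaussian mean of the product, every term is therefore branched unless
all the $x$'s of this factor are paired among themselves. Modulo $\I$ we may thus
replace $K_i$ by $\langle K_i\rangle_\rho$, which is proportional to $\rho^{i/2}$
and vanishes for odd $i$.

Let $\bar E(\rho)$ be the result of making this replacement throughout $E$. The
degree $j$ in (\ref{E}) becomes $2\rho\,d/d\rho$, so $\bar E$ is the power series
solution of
\begin{equation}\label{Ebar}
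4\rho^2\bar E''+6\rho\bar E'+\langle K\rangle_\rho\,\bar E=0,\qquad \bar E(0)=1 .
\end{equation}
The inverse metric is a series of matrix products of the $K_i$. Hence
\begin{equation}\label{hbar}
h\equiv\bar h:=(\bar E^T\bar E)^{-1},\qquad\text{and we put}\qquad
k:=\frac{\bar h-1}{\rho}.
\end{equation}

In (\ref{A}) the factor $L$ has one index in use, so it may keep at most one $x$.
The mean of $f(ux)$ is $f_{u^2\rho}(ux)$. With $(\bd L)_{ab}=\bd_bL_a$ this gives
$\hat A\equiv a+Bx$, where
\begin{equation}\label{aB}
a=\int_0^1du\,\bar E(u^2\rho)^T\langle L\rangle_{u^2\rho},\qquad
B=\int_0^1du\,u\,\bar E(u^2\rho)^T\langle\bd L\rangle_{u^2\rho}.
\end{equation}
At $\rho=0$ we have $\bar h=1$, $a=0$ and $B_{ab}=-\frac12F_{ab}$. So $k$,
$a/\rho$ and $(B+B^T)/\rho$ are power series in $\rho$.

In $\vartheta=\frac12\tr\ln E$ the replacement applies to all terms with two or
more factors $K_i$. The linear term
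\begin{equation}
\vartheta_1=-\frac12\sum_{j\ge2}\frac{\tr K_j}{j(j+1)}
\end{equation}
has its matrix indices self-contracted, and may keep up to two $x$'s. Therefore
\begin{equation}\label{theta}
\vartheta_\rho\equiv\tfrac12\ln\det\bar E+\eta\cdot x+\tfrac12x^T\Theta x,\qquad
\eta=\langle\bd\vartheta_1\rangle_\rho,\quad
\Theta=\langle\bd\bd\vartheta_1\rangle_\rho .
\end{equation}

The potential (\ref{U}) still contains a divergence. We apply (\ref{div}) to
$(g^{ab}-\delta^{ab})\bd_b\vartheta$, and use
$\bd^2\vartheta_\rho=2\vartheta_\rho'$ for the remaining part. This gives exactly
\[
U_\rho=V_\rho+2\vartheta_\rho'
-\frac{x_a}\rho\,\big((h^{ab}-\delta^{ab})*\bd_b\vartheta_\rho\big)
+h^{ab}*\bd_a\vartheta_\rho*\bd_b\vartheta_\rho .
\]
Rules (R1) and (R2) now allow us to insert (\ref{hbar}) and (\ref{theta}). Terms
of $V_\rho$ beyond second order in $x$ are branched. We find
$\hat U\equiv u_0+u_1\cdot x+\frac12x^Tu_2x$, with
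\begin{align}
u_0&=\langle V\rangle_\rho+(\ln\det\bar E)'+\eta^T\bar h\eta+\rho\tr(\Theta\bar h\Theta),\nonumber\\
u_1&=\langle\bd V\rangle_\rho+2\eta'-k\eta+2\Theta\bar h\eta,\label{u}\\
u_2&=\langle\bd\bd V\rangle_\rho+2\Theta'-k\Theta-\Theta k+2\Theta\bar h\Theta .\nonumber
\end{align}

\subsection{The exponent in terms of the mean fields}

Take $Z=\phi(s)+q(s)\cdot x+\frac12x^TQ(s)x$ with $Q$ symmetric, and put
\begin{equation}
p=q+ia,\qquad P=Q+iB ,
\end{equation}
so that $w\equiv p+Px$. By (R1) and (R2) the mean fields may be inserted in
(\ref{N}). As $\bar h$ does not depend on $x$, the $*$-products terminate:
\begin{align*}
\N[Z]\equiv{}&(p+Px)^T\bar h\,(p+Px)+\rho\tr(P^T\bar hP)-x^Tk\,(p+Px)\\
&-\frac i\rho\,x^T(a+Bx)-u_0-u_1\cdot x-\tfrac12x^Tu_2x .
\end{align*}
This is a quadratic polynomial in $x$. Equating its coefficients to those of
$\D Z$ gives
\begin{align}
\dot Q+\frac2sQ&=2P^T\bar hP-kP-P^Tk-\frac i\rho(B+B^T)-u_2,& Q(0)&=0,\label{ric}\\
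\dot q+\frac1sq&=2P^T\bar hp-kp-\frac i\rho\,a-u_1,& q(0)&=0,\label{lin}
\end{align}
together with an equation for $\dot\phi$, whose integral $\phi(\sigma)$ is
\begin{equation}\label{Tch}
\boxed{\;\Tch=\int_0^\sigma ds\,\Big[\,p^T\bar hp+\rho\tr(P^T\bar hP)-u_0\Big].\;}
\end{equation}
All mean fields are evaluated at $\rho=2s(\sigma-s)/\sigma$.

At a given weight the right-hand sides of (\ref{ric}) and (\ref{lin}) involve $Q$
and $q$ only at lower weights. There is thus a unique solution that is polynomial
in $s$ at each weight, and (\ref{comp}) gives $T-\Tch\in\I$. On the other hand,
$\Tch$ is built by matrix products and traces from single jets with at most two
legs, so it consists of chains. With section 4.2 we arrive at the main result:

\medskip\noindent
\emph{On every background and in every dimension, (\ref{Tch}) is exactly the sum
of all chains in $T$. Every connected factor of every term in the coefficients of
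$e^{T-\Tch}=1+\sum_j\Omega_j\sigma^j$ is branched.}

\subsection{The Ricci tensor, the field strength and the Hessian}

To pick out the chains made of $V$, $\nabla V$, ${\sf M}=(V_{;ab})$,
${\sf F}=(F_{ab})$ and $\Ric=(R_{ab})$, set all higher jets to zero. Then
$\langle K\rangle_\rho=\rho\Ric$, $a=\eta=0$ and $\Theta=-\Ric/6$. The mean fields
become elementary even functions of the matrix $\omega=\sqrt{\rho\Ric}$:
\begin{gather}
\bar E=\frac{\sin\omega}{\omega},\qquad
\bar h=\frac{\omega^2}{\sin^2\omega},\qquad
B=-\frac{1-\cos\omega}{\omega^2}\,{\sf F},\nonumber\\
u_0=V+\frac\rho2\tr{\sf M}+\tr\frac{\omega\cot\omega-1}{2\rho}
+\frac\rho{36}\tr(\bar h\Ric^2),\label{basic}\\
u_1=\nabla V,\qquad u_2={\sf M}+\frac13k\Ric+\frac1{18}\bar h\Ric^2 .\nonumber
\end{gather}
The matrices $\Ric$, ${\sf F}$ and ${\sf M}$ need not commute.

For ${\sf F}=0$ the first terms are $Q=-\frac s3({\sf M}+\frac16\Ric^2)+\dots$
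and $q=(-\frac s2+\frac{s^2}{18}\Ric+\dots)\nabla V$. This part of $\Tch$ therefore
begins
\begin{align}
&\sigma\Big(\frac R6-V\Big)
-\sigma^2\Big(\frac{\tr{\sf M}}6+\frac{\tr\Ric^2}{180}\Big)
+\sigma^3\Big(\frac{|\nabla V|^2}{12}-\frac{31\tr\Ric^3}{28350}\Big)\nonumber\\
&+\sigma^4\Big(\frac{\tr{\sf M}^2}{90}+\frac{\tr{\sf M}\Ric^2}{270}
-\frac{\nabla V^T\Ric\,\nabla V}{180}+\frac{829\tr\Ric^4}{3969000}\Big)+\dots
\label{series}
\end{align}
These individual coefficients refer to the symmetrized jets (\ref{jets}).
Reordering derivatives moves terms from one chain to another, although it does not
change the complete sum (\ref{Tch}) modulo $\I$.

The equations also make sense beyond their power series. Let ${\sf F}=0$ and
${\sf M}\ge0$, and let all eigenvalues of $\sigma\Ric$ be less than $2\pi^2$.
Since $\rho\le\sigma/2$, the mean fields (\ref{basic}) are regular, with
$\bar h>0$, $k\Ric\ge0$ and $u_2\ge0$. The matrix $W=-s^2Q$ obeys
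\[
\dot W=s^2u_2-kW-Wk-2s^2Q\bar hQ=s^2u_2-C^TW-WC,\qquad C=k-\bar hQ .
\]
By variation of constants, the second form shows that $W\ge0$. The first shows
that $W$ is bounded above by the solution of the linear equation obtained by
omitting the last term. Hence $Q$ cannot blow up, and (\ref{lin}) is linear. In
particular, if $\Ric\le0$ the sum is defined for all $\sigma>0$.

\subsection{Comparison with known results}

The following checks are not needed for the proof.

\emph{Flat space.} For $\Ric={\sf F}=0$ and $\gamma^2=2{\sf M}$, the solution of
(\ref{ric}) and (\ref{lin}) with the mean fields (\ref{basic}) is
$Q=\frac1{2s}-\frac\gamma2\coth\gamma s$ and
$q=-\gamma^{-1}\tanh(\gamma s/2)\nabla V$. Using
$\frac{d}{ds}(\frac\rho2\tr Q)=\rho\tr Q^2-\frac\rho2\tr{\sf M}-\tr Q$ we get
\[
\Tch=-\sigma V-\tfrac12\tr\ln\frac{\sinh\gamma\sigma}{\gamma\sigma}
+\nabla V^T\gamma^{-3}\big(\gamma\sigma-2\tanh\tfrac12\gamma\sigma\big)\nabla V ,
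\]
which is the formula of \cite{FV}. If only ${\sf F}$ is present, then $Q$ commutes
with it and $P^TP=Q^2+\frac14{\sf F}^2$. The same determinant results with
$\gamma^2=-{\sf F}^2$, and this is the Euler--Heisenberg factor.

\emph{Second order.} With all jets present, (\ref{u}) gives
$u_0=V-\frac16R+\rho(\frac12\Box V-\frac1{10}\Box R+\frac1{60}\tr\Ric^2)+\dots$.
Since $\int_0^\sigma\rho\,ds=\sigma^2/3$,
\[
\Tch=\sigma\Big(\frac R6-V\Big)+\sigma^2\Big(\frac{\Box R}{30}-\frac{\Box V}6
-\frac{R_{ab}R_{ab}}{180}-\frac{F_{ab}F_{ab}}{12}\Big)+\dots
\]
The first term is the sum of \cite{PT}. The second is the known $\tau_2$
\cite{Gilkey} without its one branched term, $\frac1{180}R_{abce}R_{abce}$. This
accounts for the bracket in (\ref{main}).

\emph{Third order.} To lowest order $\eta=-\frac\rho{12}\nabla R$, and the terms
containing $V$ are
$-\frac1{60}(\bd^2)^2V+\frac1{12}|\nabla V|^2-\frac1{36}R_{;a}V_{;a}$. With
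$(\bd^2)^2V=\Box^2V+\frac23R_{ab}V_{;ab}+\frac13R_{;a}V_{;a}$ they become
\[
-\tfrac1{60}\Box^2V-\tfrac1{90}R_{ab}V_{;ab}-\tfrac1{30}R_{;a}V_{;a}
+\tfrac1{12}|\nabla V|^2 ,
\]
in agreement with \cite{Gilkey}. When the higher curvature jets vanish, expansion
in normal coordinates gives $R_{;ab}\equiv-\frac45(\Ric^2)_{ab}$,
$\Box R_{ab}\equiv\frac25(\Ric^2)_{ab}$ and
$\Box^2R\equiv\frac{16}{45}\tr\Ric^3$. The purely gravitational chains in
Gilkey's coefficient are then
\[
\frac1{7!}\Big(18\Box^2R+12R_{ab}R_{;ab}-8R_{ab}\Box R_{ab}+\frac89\tr\Ric^3\Big)
\equiv-\frac{31}{28350}\tr\Ric^3 ,
\]
as in (\ref{series}).

\section{Determining the sum of all trees and one-loop graphs}

The implication (\ref{comp}) also holds modulo the smaller space $\LL_2$. This
lets us sum branched terms as well, such as $R_{acbe}R_{ab}V_{;c}V_{;e}$, which
involve the Weyl tensor. We now keep the full $x$-dependence of $h$, $\hat A$ and
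$\hat U$.

Each product in (\ref{N}) is connected before any contraction from (\ref{star})
is made. By (R2), each such contraction adds one loop. The terms with no such
contraction are $\HH(x,\bd Z,s)$, where
\begin{equation}\label{Ham}
\HH(x,q,s)=h^{ab}w_aw_b+(\bd_ah^{ab})w_b+i\,\bd_a\hat A_a-\hat U,\qquad
w=q+i\hat A .
\end{equation}
Here (\ref{gauss}) and (\ref{div}) have been used to remove the factor $1/\rho$.
The terms with exactly one contraction are
\begin{equation}\label{M}
{\cal M}[Z]=\rho\,h^{ab}\,\bd_cw_a\,\bd_cw_b
+(2\rho w_a-x_a)\,\bd_ch^{ab}\,\bd_cw_b,\qquad w=\bd Z+i\hat A .
\end{equation}
They lie in $\LL_1$, and all other terms lie in $\LL_2$.

Define $S$ and $S_1$, both vanishing at $s=0$, by
\begin{equation}\label{HJ}
\D S=\HH(x,\bd S,s),\qquad \D S_1=\HH_q(x,\bd S,s)\cdot\bd S_1+{\cal M}[S],
\end{equation}
where subscripts on $\HH$ denote partial derivatives. These equations are solved
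weight by weight with (\ref{inv}), which shows that $S\in\LL_0$ and
$S_1\in\LL_1$. For $Z=S+S_1$ we have, modulo $\LL_2$,
\[
\N[Z]-\D Z=h^{ab}\bd_aS_1\bd_bS_1+{\cal M}[S+S_1]-{\cal M}[S].
\]
The right-hand side lies in $\LL_2$ by (R2), so (\ref{comp}) applies.

To evaluate $Z(0,\sigma)$, let $X(s)$ be defined by
\[
X(s)=s\int_s^\sigma\frac{ds'}{s'}\,\HH_q\big(X(s'),\bd S(X(s'),s'),s'\big).
\]
The function $\HH_q$ vanishes at $x=q=0$, $s=0$, since $A(0)=0$ and $\bd g(0)=0$.
By induction, $X$ is therefore a polynomial in $s$ at each weight, vanishing at
both ends. Let $q$ and $Q$ now denote $\bd S$ and $\bd\bd S$ along this curve.
Differentiating the first of equations (\ref{HJ}) once and twice gives
\begin{align}
\dot X&=X/s-\HH_q,& X(\sigma)&=0,\nonumber\\
\dot q&=-q/s+\HH_x,& q(0)&=0,\label{char}\\
\dot Q&=-2Q/s+\HH_{xx}+\HH_{xq}Q+Q\HH_{qx}+2QhQ,& Q(0)&=0 .\nonumber
\end{align}
This closed system determines $q$, $X$ and $Q$ weight by weight. Along the curve,
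(\ref{HJ}) reads $dS/ds=\HH-q\cdot\HH_q$ and $dS_1/ds={\cal M}$, where
$\bd_cw_a=Q_{ac}+i\bd_c\hat A_a$ in (\ref{M}). We conclude that
\begin{equation}\label{T1}
\boxed{\;T_1=\int_0^\sigma ds\,\big(\HH-q\cdot\HH_q+{\cal M}\big)
\quad\text{satisfies}\quad T-T_1\in\LL_2 .\;}
\end{equation}
\emph{After $e^{T_1}$ is factored out of the heat kernel, every connected factor
that remains has at least two loops.} In the ordinary WKB expansion each
self-contraction counts as a further loop. In (\ref{T1}) the self-contractions,
and with them all Ricci traces, divergences and d'Alembertians on each factor, are
included to all orders.

\section{The free energy from the summed heat kernel}

Let $\Tch^{(n)}$ be (\ref{Tch}) with all jets of order greater than $n$ set to
zero. It is the sum of all chains, of any length, made from the remaining jets.

This sum converges. The Gaussian means in section 6.1 are now polynomials in
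$\rho$, and the recursion (\ref{E}) shows that $\bar E$ is entire. Thus all
coefficients in (\ref{ric})--(\ref{Tch}) are holomorphic and bounded in a disc
about $\rho=0$, uniformly on $M$. Put $s=\sigma t$, so that
$\rho=2\sigma t(1-t)$, and call the right-hand sides of (\ref{ric}) and
(\ref{lin}) $r_Q$ and $r_q$. As functions of $t$, the unknowns obey
\[
Q(t)=\sigma t\int_0^1du\,u^2\,r_Q(ut),\qquad
q(t)=\sigma t\int_0^1du\,u\,r_q(ut).
\]
Since $r_Q$ and $r_q$ are polynomials in $(Q,q)$, this map is a contraction on
the unit ball of continuous functions on $[0,1]$ for complex
$|\sigma|\le2\sigma_0$, with $\sigma_0>0$ independent of $y$. The iterates are
holomorphic in $\sigma$, and hence so is $\Tch^{(n)}$. Its Taylor series is the
formal series of section 6.

Choose an integer $N\ge d/2$ and take $n\ge2N-2$, so that no jet of weight up to
$2N$ is discarded. By the theorem quoted in section 2,
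\[
G(y,y;\sigma)=\frac{e^{\Tch^{(n)}}}{(4\pi\sigma)^{d/2}}
\Big(1+\sum_{j=2}^N\Omega_j\sigma^j\Big)+O(\sigma^{N+1-d/2})
\]
uniformly for $y\in M$ and $0<\sigma\le\sigma_0$. Insert this in (\ref{free}).
The Mellin integral of the remainder is holomorphic at $z=0$, and
$1/\Gamma(z)=z+O(z^2)$. Its contribution to $\zeta'(0)$ is therefore at most a
constant times
\[
\int_0^\infty d\sigma\,\sigma^{N-d/2}e^{-m^2\sigma}=\Gamma(N+1-d/2)\,m^{d-2N-2}.
\]
For $\sigma\ge\sigma_0$ we have
${\rm Tr}\,e^{-\sigma H}\le{\rm const}\cdot e^{-\sigma\min V}$, so that range
contributes an amount exponentially small in $m^2$. The renormalized Casimir free
energy on an arbitrary closed background is thus, as $m\to\infty$,
\begin{align}
{\cal F}={}&-\frac c\beta\int_M\sqrt g\,d^dy\;\frac{d}{dz}\bigg|_{z=0}
\int_0^{\sigma_0}\frac{d\sigma\,\sigma^{z-1}}{\Gamma(z)(4\pi\sigma)^{d/2}}\,
e^{-m^2\sigma+\Tch^{(n)}}\Big(1+\sum_{j=2}^N\Omega_j\sigma^j\Big)\nonumber\\
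&+O(m^{d-2N-2}).\label{final}
\end{align}
For $d=4$ and $N=2$ the bracket is simply
$1+\frac{\sigma^2}{180}R_{abce}R_{abce}$. Every term in the large mass expansion
of the error contains a branched factor or a jet of order greater than $n$. All
products of chains made from the retained jets are reproduced by (\ref{final}) at
every order in $1/m$.

\section{Conclusion}

Smearing the exponent of the heat kernel with the variance of the Brownian bridge
removes all self-contractions from its equation. The equation can then be
truncated according to the shape of the contraction graph, with no error in the
terms retained. This gives the covariant sum (\ref{Tch}) of all chains on an
arbitrary curved background, and the larger sum (\ref{T1}). Even in flat space,
(\ref{Tch}) extends \cite{FV} to mixed chains of $V$ and $F$ and to factors with
any number of traced derivatives.

The results are exact statements about classes of invariants, as are the earlier
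sums which they contain. They do not say that the remaining terms are small. In
four dimensions $R_{abce}R_{abce}$ is generally as large as $R_{ab}R_{ab}$, and
the power of $m$ in the error of (\ref{final}) is that of the ordinary expansion.
In a fixed dimension there are also special identities between different graphs.
Our formulas remain true there, but the division into chains and a remainder is
singled out only by its validity for all $d$. Boundaries, the continuation to
Lorentzian signature, and the matrix-valued potentials needed for spinors and
non-abelian fields have not been treated.

\end{document}
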